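# Radiation and capture of black holes with electric and magnetic charges: Orbits on a cone beyond the Newtonian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the slow encounter of two extremal black holes with nearly proportional electric and magnetic charges, for any mass ratio and without a weak-field expansion. We obtain the Lagrangian, the radiating multipole moments and the capture cross section. Even for purely electric charges, the Lagrangian differs from that of Ferrell and Eardley from order $G^4$ on, because each hole has four internal modes that must not be frozen. For equal masses the critical impact parameter becomes $2M$ instead of $2.366M$, where $M$ is the total mass. Every merger then obeys the Kerr–Newman bound. For arbitrary charges, we calculate the energy radiated on a hyperbolic orbit and the capture cross section at complete next-to-leading post-Newtonian order.

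## I. Introduction

Gravitational-wave observations have made the relativistic two-body problem an experimental subject [1]. They also offer a way to look for black holes (BHs) with electric or magnetic charge, which could be primordial and close to extremality [2]. A dyonic binary emits both gravitational and electromagnetic waves, and the angular momentum of its electromagnetic field moves its orbit from a plane onto a cone.

Bound orbits on the cone were studied in Ref. [3]. Chen, Kim and Liu [4] treated hyperbolic orbits of point charges in flat space. They derived the radiated energy and the capture rate, and applied them to extremal BHs. For purely electric charges, the dynamics and the quasicircular flux are now known through second post-Newtonian (2PN) order [5,6]. We know of no post-Newtonian treatment of the orbits on a cone.

In the strong field, the standard result is the moduli space metric of Ferrell and Eardley (FE) for slowly moving extremal electric BHs [7,8]. Camps, Hadar and Manton used it to compute waveforms [9]. This metric allows mergers with more angular momentum than a Kerr–Newman remnant can hold. The tension with cosmic censorship is known, and has been left to late radiation outside the approximation [8,9]. A dependence of moduli metrics on the regulator was found in Ref. [10], in the presence of Dirichlet walls.

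In this paper we solve the strong-field problem for extremal dyonic BHs with nearly proportional charges, which requires correcting the FE metric. We also complete the next-to-leading order for arbitrary charges. Section II gives the orbits and the radiation, and Sec. III the capture cross sections. Section IV applies them to extremal populations, and Sec. V concludes. The longer derivations are in three appendices. We use Gaussian units with $G=c=1$.

## II. Orbits and radiation

Consider two nonspinning BHs with masses $m_a$, complex charges $Z_a=q_a+ig_a$ and positions $\mathbf x_a$. We write $M=m_1+m_2$, $X_a=m_a/M$, $\nu=X_1X_2$ and $\mu=\nu M$. The relative variables are $\mathbf R=\mathbf x_1-\mathbf x_2=R\mathbf n$ and $\mathbf V=\dot{\mathbf R}$, and we set $u=M/R$ and $u_a=m_a/R$. The initial speed is $v$ and the impact parameter is $b$.

The Newtonian force is $(C\mathbf n+D\,\mathbf n\times\mathbf V)/R^2$, where
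$$C=-m_1m_2+{\rm Re}\,Z_1\bar Z_2,\qquad D={\rm Im}\,Z_1\bar Z_2 .\tag{1}$$
The orbit lies on a cone with $\cot\theta=D/L$, where $L$ is the orbital angular momentum [4].

The condition $|Z_a|\le m_a$ gives $D^2\le (m_1m_2)^2-({\rm Re}\,Z_1\bar Z_2)^2\le2m_1m_2|C|$. An orbit with eccentricity $e\ge1$ and periastron $r_p$ has $L^2=\mu|C|r_p(1+e)$. Hence
$$\cot^2\theta\le M/r_p .\tag{2}$$
A pronounced cone therefore requires a strong field. In a weak field, the effect of the cone on the radiated energy is no larger than other 1PN effects. We treat the two regimes in turn.

### A. Strong-field orbits without radiation

Let $Z_a=m_ae^{i\alpha_a}$ and $\alpha=\alpha_1-\alpha_2$, and use a duality rotation to set $\sum m_a\alpha_a=0$. We take $v$ and $\alpha$ to be of order $\lambda\ll1$, so that $D=\mu M\alpha$. The static force is $O(\lambda^2)$, and the motion stays slow even when $R\sim M$. At zeroth order the spacetime is the Majumdar–Papapetrou solution [11],
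$$ds^2=-H^{-2}dt^2+H^2d\mathbf x^2,\qquad H=1+U_1+U_2,\qquad U_a=\frac{m_a}{|\mathbf x-\mathbf x_a|}.\tag{3}$$

Following FE, we replace the holes by extremal dust, here shells of radii $\epsilon_a$. We expand the action to order $\lambda^2$ and then let $\epsilon_a\to0$. Unlike FE, we allow the dust to move freely.

It is convenient to regard vectors as imaginary quaternions, with $\mathbf a\mathbf b=-\mathbf a\cdot\mathbf b+\mathbf a\times\mathbf b$. Appendix B shows that all internal motions of a shell freeze as $\epsilon_a\to0$, except its dilation and its rotation $\boldsymbol\Omega_a$. We collect the surviving variables in the quaternions
$$\mathcal V=w+\mathbf V,\qquad \xi_a=\dot\epsilon_a/\epsilon_a-\boldsymbol\Omega_a ,$$
where $w$ is an auxiliary variable. Appendices A and B give
$$\mathcal L=\frac\mu2\gamma_{\rm FE}|\mathcal V|^2+\sum_am_a^3\Big[\frac{h_a}2|\xi_a|^2-{\rm Re}(\bar\xi_a\Gamma_a)\Big]-\mu\alpha(1+u)w+\frac{\mu\alpha^2}2-D\boldsymbol{\mathcal A}\cdot\mathbf V .\tag{4}$$
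Here $\gamma_{\rm FE}=(1+u)^3-2\nu u^3$ is the FE factor, $\nabla\times\boldsymbol{\mathcal A}=\mathbf n/R^2$, and
$$h_1=1+u_2,\qquad h_2=1+u_1,\qquad \Gamma_1=-\frac{m_2}{R^2}\mathbf n\mathcal V,\qquad\Gamma_2=-\frac{m_1}{R^2}\mathbf n\mathcal V .$$

The momentum conjugate to $\xi_a$ is
$$\Pi_a=m_a^3(h_a\xi_a-\Gamma_a).\tag{5}$$
Equation (4) does not depend on the size or orientation of a shell. Hence ${\rm Re}\,\Pi_a$ and the magnitude of the spin $\mathbf S_a=-{\rm Im}\,\Pi_a$ are conserved.

At large $R$, the mass of body $a$ exceeds $|Z_a|$ by $|\Pi_a|^2/2m_a^3$. This is the near-extremal Kerr–Newman formula
$$E-|Z|=\frac{m^3\kappa^2}{2}+\frac{S^2}{2m^3},\tag{6}$$
with surface gravity $\kappa=|{\rm Re}\,\Pi_a|/m_a^3$. The four modes thus correspond to the Schwarzian and rotational modes of a near-extremal throat [12].

Extremal nonspinning BHs therefore have $\Pi_a=0$ at all times, so that $\xi_a=\Gamma_a/h_a$. The real part of this condition keeps $h_a\epsilon_a$ constant, which is the radius measured with the local rulers of the companion's field. The FE metric corresponds instead to $\xi_a=0$. That choice makes $|\Pi_a|$ vary along the orbit, which would require external stresses and torques.

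Eliminating $\xi_a$ replaces $\gamma_{\rm FE}$ by
$$\boxed{\gamma=1+3u+3u^2+u\left(\frac{u_1^2}{1+u_2}+\frac{u_2^2}{1+u_1}\right)}\tag{7}$$
and $\gamma=\gamma_{\rm FE}-\nu u^4+O(u^5)$. The equation for $w$ gives $w=\alpha(1+u)/\gamma$, and we arrive at
$$\boxed{\mathcal L=\frac\mu2\gamma V^2-D\boldsymbol{\mathcal A}\cdot\mathbf V+\frac{\mu\alpha^2}{2}\left[1-\frac{(1+u)^2}{\gamma}\right].}\tag{8}$$
An auxiliary variable like $w$, and a potential equal to the square of a harmonic function divided by the metric, are familiar from supersymmetric mechanics [13,14]. Here they follow directly from the Einstein–Maxwell action.

The conserved angular momentum is $\mathbf J=\mu\gamma\,\mathbf R\times\mathbf V+D\mathbf n$, with $J^2=\mu^2b^2v^2+D^2$. Since $\mathbf n\cdot\mathbf J=D$, the orbit stays on the cone $\cos\theta=D/J$ in the strong field as well. With $s=R/M$, define
$$f(s)=s+2+\frac{X_1^2}{s+X_2}+\frac{X_2^2}{s+X_1},\qquad F(s)=v^2(1+s)^2+(v^2+\alpha^2)f(s).\tag{9}$$
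Then $s^2\gamma=(1+s)^2+f$, and conservation of energy and angular momentum gives
$$\dot R^2=\frac{M^2F(s)-b^2v^2}{\gamma^2R^2},\qquad\dot\phi=\frac{J}{\mu\gamma R^2},\tag{10}$$
where $\phi$ is the azimuth about $\mathbf J$. The orbit follows by one quadrature.

The limit $R\to0$ is a sharp test of Eq. (8). Since $f(0)=1/\nu-1$, we have $\mu\gamma R^2\to M^3$. The total energy tends to
$$E=|Z|+\frac{M^3}{2}\frac{\dot R^2}{R^2}+\frac{J^2}{2M^3},\qquad |Z|=|Z_1+Z_2|=M-\frac{\mu\alpha^2}2 .\tag{11}$$
This is Eq. (6) for a single BH with the total charge and angular momentum, including the field contribution $D$. No property of the remnant was used in the derivation. The separation decays as $e^{-\kappa t}$, where $\kappa$ is the surface gravity of the remnant. The FE factor grows as $R^{-3}$ and does not reproduce Eq. (11).

### B. Strong-field radiation

The wavelength is of order $M/\lambda$, so the leading radiation is fixed by the multipole moments of the near-zone field [15]. The mass and charge quadrupoles of Eq. (3) both equal $Q_{ij}=\mu(R_iR_j-R^2\delta_{ij}/3)$, and the electric dipole vanishes through $O(\lambda)$ [9]. The magnetic dipole, derived in Appendix B, is
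$$\boldsymbol{\mathcal M}=\mathbf J+\frac1\gamma\left[\mu\alpha\Big(R+\frac{3M}{2}\Big)\mathbf n-\frac{\mathbf J}{2}\right].\tag{12}$$
The radiated powers are
$$P_{\rm GW}=\frac15\dddot Q_{ij}\dddot Q_{ij},\qquad P_{\rm EM}=\frac23|\ddot{\boldsymbol{\mathcal M}}|^2+\frac1{20}\dddot Q_{ij}\dddot Q_{ij}.\tag{13}$$
By Eq. (10), they are rational functions of $R$ of order $\lambda^6$. A scattering orbit radiates the energy $\Delta E=2\int_{r_p}^\infty(P_{\rm GW}+P_{\rm EM})\,dR/|\dot R|=O(\lambda^5M)$.

For $\alpha=0$, Eq. (12) becomes $\boldsymbol{\mathcal M}=[1-1/(2\gamma)]\mathbf J$. The gyromagnetic ratio runs from the orbital value $1$ at large $R$ to the Kerr–Newman value $2$ at merger, which is a second test. This dipole was taken to be conserved in Ref. [9], but it radiates at the same order as the quadrupole.

### C. Arbitrary charges at next-to-leading order

We now allow any $z_a=Z_a/m_a$ with $|z_a|\le1$, and assume $r_p\gg M$. Define
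$$k=-\frac{C}{m_1m_2},\qquad d=\frac D{m_1m_2},\qquad\delta=X_1-X_2,\qquad\zeta=\sum_aX_a|z_a|^2,\qquad W=2k-1+\zeta,$$
$$z_-=z_1-z_2,\quad z_T=X_1z_1+X_2z_2,\quad z_Q=X_2z_1+X_1z_2,\quad z_O=X_2^2z_1-X_1^2z_2,\quad\Lambda=\tfrac14|z_Q|^2 .$$
We label the orbit by the conserved quantities $\ell=\sqrt{J^2-D^2}/(\mu M)$ and $\mathcal E=(E-M)/\mu$, and set $e^2=1+2\mathcal E\ell^2/k^2$.

Let $A_j=\int_{-\chi_0}^{\chi_0}(1+e\cos\chi)^jd\chi$, with $\chi_0=\arccos(-1/e)$. These integrals are elementary:
$$A_0=2\chi_0,\qquad A_1=A_0+2\sqrt{e^2-1},\qquad(j+1)A_{j+1}=(2j+1)A_j+j(e^2-1)A_{j-1}.\tag{14}$$
Appendix C gives the total radiated energy through relative 1PN order,
$$\Delta E=\nu^2Mk^4\left[\frac{2|z_-|^2A_2}{3\ell^5}+\frac{N(e)}{\ell^7}\right],\tag{15}$$
where
$$\begin{aligned}N(e)={}&\tfrac23|z_-|^2(\Sigma-2kA_4)-\tfrac23kd^2A_4+\tfrac{14}9\delta k^2\,{\rm Re}(\bar z_-z_T)(A_4-A_3)\\&+\tfrac4{15}k^2\,{\rm Re}(\bar z_-z_O)(e^2-1)A_2+\tfrac8{45}(1+\Lambda)k^2(37A_4-A_3),\\[4pt]\Sigma={}&\big(2k-k^2+\tfrac{16}3\nu k^2+d^2\big)A_4+\Big(\tfrac52k-2W+\tfrac{33-107\nu}{24}k^2\Big)A_3\\&+\Big(6k-2W+\tfrac{1+\nu}2k^2\Big)\frac{A_4-A_3}{e^2}.\end{aligned}\tag{16}$$
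At $e=1$ we have $(A_2,A_3,A_4)=(3,5,35/4)\pi$, and
$$\frac{N(1)}\pi=\frac{35}6\Big[|z_-|^2(2-2\zeta+3\nu k^2+d^2)-kd^2+\delta k^2\,{\rm Re}(\bar z_-z_T)\Big]+\frac{170}3(1+\Lambda)k^2 .\tag{17}$$

Of the terms in $N$, Ref. [4] contains the quadrupole term and the term proportional to $|z_-|^2d^2$. The term proportional to $-kd^2$ is the interference between the dipole of the charges and the dipole of their currents. It opposes the cone correction of Ref. [4], and exceeds it whenever $|z_-|^2<k$.

As a check, take a light charge in flat-space electrodynamics and let $e\to\infty$. Equation (15) then gives $\Delta E\propto(1+3v^2/4)/(b^3v)$, in agreement with the exact factor $(4-v^2)/[4(1-v^2)]$ [16].

## III. Cross section for two-body dynamical capture

### A. Nearly proportional extremal charges

Let $\lambda\to0$ at fixed $\alpha/v$. Dissipation is then negligible, and capture occurs by direct infall. The expansion ends at $R\sim\lambda M$, the scale of the horizon of the remnant. As in Ref. [8], we count an orbit with no turning point as a merger. Equation (10) gives
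$$\boxed{\sigma=\pi b_{\max}^2=\frac{\pi M^2}{v^2}\min_{s\ge0}F(s).}\tag{18}$$
The function $F$ is strictly convex, so the minimum is unique.

Using $E=M+\mu v^2/2$, we find
$$E-|Z|-\frac{J^2}{2M^3}=\frac{\mu\nu}2\left[F(0)-\frac{b^2v^2}{M^2}\right].\tag{19}$$
The right side is positive for $b<b_{\max}$. Hence every merger satisfies the Kerr–Newman bound at this order, without any help from radiation.

The nature of the threshold is set by the sign of $F'(0)$. With $\varrho=m_1/m_2$, we have $f'(0)=1-\varrho^2-\varrho^{-2}$. The minimum therefore lies at $s=0$ exactly when
$$\Big(\varrho-\frac1\varrho\Big)^2\le\frac{v^2-\alpha^2}{v^2+\alpha^2},\qquad\text{and then}\qquad\sigma=\frac{\pi M^2}{\nu}\left[1+(1-\nu)\frac{\alpha^2}{v^2}\right].\tag{20}$$
In this range the holes merge whenever a subextremal remnant is allowed. By Eqs. (11) and (19), its surface gravity is $\kappa=\nu v\sqrt{b_{\max}^2-b^2}/M^2$, so the threshold remnant is extremal at this order. This is a two-body analogue of the extremal critical collapse of Kehle and Unger [17].

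For $\alpha=0$, condition (20) says that the ratio of the larger mass to the smaller is at most $(1+\sqrt5)/2$. Outside the range (20), the threshold is an unstable circular orbit on the cone, located at the root of $F'$.

For equal masses, $f=s+2+1/(2s+1)$. Equation (20) gives
$$\sigma=\pi M^2\left(4+\frac{3\alpha^2}{v^2}\right),\qquad|\alpha|\le v .\tag{21}$$
For $|\alpha|>v$, we solve $F'=0$ in terms of $\tau=2s+1\in(1,\sqrt2)$:
$$\frac{\alpha^2}{v^2}=\frac{\tau^2(\tau+1)}{2-\tau^2}-1,\qquad\sigma=\pi M^2\,\frac{(\tau+1)^2(\tau^2+4\tau+2)}{4(2-\tau^2)} .\tag{22}$$
At $\alpha=0$ we obtain $b_{\max}=2M$, whereas the FE metric gives $(3+\sqrt3)M/2\approx2.366M$. For $|\alpha|\gg v$,
$$\sigma\to\Big(\frac32+\sqrt2\Big)\pi M^2\frac{\alpha^2}{v^2}.\tag{23}$$
In this last case the radiated energy is of order $|\alpha|^5M$. It is negligible against $\mu v^2/2$ as long as $|\alpha|\ll v^{2/5}$.

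### B. Generic charges

For fixed $z_-\ne0$ and $v\to0$, capture is radiative and occurs at $\ell=bv/M\sim v^{-2/5}$. The threshold is $\Delta E=\mu v^2/2$. Wave tails, radiation reaction and the deviation of $e$ from $1$ all give relative corrections of order $\ell^{-3}$. Solving Eq. (15) for $\ell^2$ gives
$$\sigma=\frac{\pi M^2}{v^2}\left[\left(\frac{4\pi\nu k^4|z_-|^2}{v^2}\right)^{2/5}+\frac{N(1)}{5\pi|z_-|^2}+O(v^{2/5})\right].\tag{24}$$
The first term agrees with Ref. [4]. The second is the complete next-to-leading correction.

## IV. Merger rate in the extremal case

For extremal BHs with any relative duality angle, $k=1-\cos\alpha$. We also have $\zeta=1$, $|z_-|^2=2k$, $d^2=k(2-k)$, ${\rm Re}(\bar z_-z_T)=\delta k$ and $4\Lambda=1-2\nu k$. Equation (24) becomes
$$\sigma\simeq\frac{\pi M^2}{v^2}\left[k^2\Big(\frac{8\pi\nu}{v^2}\Big)^{2/5}+k\Big(\frac{33}4-\frac{5\nu k}3\Big)\right].\tag{25}$$
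The two terms become comparable at $|\alpha|\sim v^{2/5}$, where the weak-field expansion fails. For smaller angles, Eq. (18) takes over. For equal masses and $v=100$ km/s, the leading term of Eq. (25) crosses Eq. (23) at $|\alpha|\approx0.1$.

Consider BHs of common mass $m$ and number density $n$, with relative speeds distributed as $v^2e^{-v^2/v_0^2}$. The merger rate per unit volume is $\mathcal R=n^2\langle\sigma v\rangle/2$.

The charge-symmetric model of Ref. [4] has $q/m=\pm\iota_e$ and $g/m=\pm\iota_m$, with $\iota_e^2+\iota_m^2=1$. Its pairs have $k=0,\,2\iota_e^2,\,2\iota_m^2,\,2$ with equal weights, and pairs with small $k$ contribute negligibly. The second term of Eq. (25) raises the leading rate by the fraction
$$\frac{33-5Y/3}{4Y(2\pi)^{2/5}\,\Gamma(3/5)}\,v_0^{4/5},\qquad Y=1+\iota_e^4+\iota_m^4 .\tag{26}$$
This is $0.2$–$0.3\%$ for $v_0=100$ km/s, so the enhancement factors found for that model stand.

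The situation is different in a region where the charges are aligned. The Newtonian rate vanishes at $\alpha=0$, whereas Eqs. (21) and (23) give
$$\mathcal R=\begin{cases}16\sqrt\pi\,(nm)^2v_0,&|\alpha|\ll v_0,\\[3pt]2\sqrt\pi\,(3+2\sqrt2)\,(nm)^2\langle\alpha^2\rangle/v_0,&v_0\ll|\alpha|\ll v_0^{2/5}.\end{cases}\tag{27}$$
The FE metric would overestimate the first line by $40\%$.

## V. Conclusion

We have obtained the strong-field orbits, radiation and capture cross section of extremal dyonic BHs with nearly proportional charges, at any mass ratio. Keeping each hole extremal and nonspinning changes the FE metric to Eq. (7). The corrected dynamics reproduces the mass formula and gyromagnetic ratio of the Kerr–Newman remnant, and removes the conflict with cosmic censorship. For arbitrary charges, Eqs. (15) and (24) extend the Newtonian results by one complete order.

The strong-field results hold at leading order in slow motion, with the holes defined as limits of extremal dust. They are not theorems about the full nonlinear evolution. We have not computed horizon absorption, which would be needed along with Eq. (13) to find the cross section in the crossover $|\alpha|\sim v^{2/5}$. The value $b_{\max}=2M$ is a direct target for numerical relativity.

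## Appendix A: Slow-motion action of extremal dyonic dust

Let the dust have conserved coordinate density $\rho$, velocity $\mathbf v$ and complex charge density $\rho e^{i\hat\alpha}$, where $\hat\alpha=\alpha_a$ on body $a$. Write $\mathcal G[\rho]=\int\rho(\mathbf x')\,d^3x'/|\mathbf x-\mathbf x'|$, and set $H=1+\mathcal G[\rho]$ and $\mathbf K=\mathcal G[\rho\mathbf v]$. Continuity gives
$$\dot H=-\nabla\cdot\mathbf K,\qquad\nabla\times\nabla\times\mathbf K=4\pi\rho\mathbf v-\nabla\dot H .\tag{A1}$$

Through $O(\lambda)$, the fields are
$$ds^2=-\frac{dt^2}{H^2}+H^2(d\mathbf x+\boldsymbol\beta\,dt)^2,\qquad A_t=\frac1H-1,\qquad\mathbf B=\nabla\times\mathbf A-\nabla\mathcal G[\rho\hat\alpha].$$
The $O(\lambda^2)$ corrections to the fields drop out of the action, because the static solution is a stationary point.

We use Dirac's formulation of magnetic charge [18], and have subtracted the flat-space Dirac potentials of the magnetic charges from $A_\mu$. Their coupling to the electric charges does not involve the metric. It cancels within each body and gives $-D\boldsymbol{\mathcal A}\cdot\mathbf V$ between the two. The electric field induced by the magnetic currents is a curl, so its product with $\nabla H$ integrates to zero.

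The remaining second-order terms in the ADM action, after integration by parts, are
$$\begin{aligned}\text{dust:}\quad&\rho\big[\tfrac12H^3(\mathbf v+\boldsymbol\beta)^2+\mathbf v\cdot\mathbf A+\tfrac12\hat\alpha^2(1-H^{-1})\big],\\\text{Maxwell:}\quad&\frac1{4\pi}\Big[-\mathbf A\cdot\nabla\dot H+\mathbf B\cdot(\nabla H\times\boldsymbol\beta)-\frac{B^2}{2H^2}\Big],\\\text{gravity:}\quad&-\frac{3H^2\dot H^2}{8\pi}-\frac{H^3\boldsymbol\beta\cdot\nabla\dot H}{4\pi}-\frac12\rho H^3\beta^2\\&+\frac{H^2}{32\pi}(H\nabla\times\boldsymbol\beta+2\nabla H\times\boldsymbol\beta)\cdot(H\nabla\times\boldsymbol\beta+6\nabla H\times\boldsymbol\beta).\end{aligned}$$
Define $\boldsymbol{\mathcal B}=\mathbf B+\nabla\times(H^3\boldsymbol\beta)$ and $\boldsymbol{\mathcal W}=\nabla\times(H^4\boldsymbol\beta)$. By Eq. (A1), the sum of the three terms is
$$\frac\rho2\big[H^3|\mathbf v|^2+\hat\alpha^2(1-H^{-1})\big]-\frac{3H^2\dot H^2}{8\pi}+\frac1{4\pi}\Big[\boldsymbol{\mathcal B}\cdot\nabla\times\mathbf K-\frac{\mathcal B^2}{2H^2}+\frac{\boldsymbol{\mathcal B}\cdot\boldsymbol{\mathcal W}}{H^3}-\frac{3\mathcal W^2}{8H^4}\Big].\tag{A2}$$
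For $\hat\alpha=0$, this is the starting point of FE.

We impose $\nabla\cdot\boldsymbol{\mathcal B}=4\pi\rho\hat\alpha$ and $\nabla\cdot\boldsymbol{\mathcal W}=0$ with multipliers $a$ and $c$ that vanish at infinity, by adding $(\boldsymbol{\mathcal B}\cdot\nabla a+\boldsymbol{\mathcal W}\cdot\nabla c)/4\pi+a\rho\hat\alpha$. The fields $\boldsymbol{\mathcal B}$ and $\boldsymbol{\mathcal W}$ can now be eliminated algebraically. With $\mathbf Y=\nabla\times\mathbf K+\nabla a$, the last bracket of Eq. (A2), including the added gradient terms, becomes
$$-\tfrac12H^2(\mathbf Y+2H\nabla c)\cdot(3\mathbf Y+2H\nabla c).$$
Substitute $a=K_0-2Hc$ and put $\mathbf X=\nabla\times\mathbf K+\nabla K_0$. The bracket and the field $\boldsymbol{\mathcal B}$ become
$$-\tfrac32H^2X^2+2\mathbf X\cdot\nabla(cH^3)-2\nabla H\cdot\nabla(c^2H^3),\qquad\boldsymbol{\mathcal B}=-3H^2\mathbf X+2\nabla(cH^3).\tag{A3}$$

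Varying $c$ outside the dust shows that $K_0$ is harmonic there. Hence $K_0=\mathcal G[\rho w]$ for some function $w$ on the dust. The terms containing $c$ reduce to $\rho[2H^3(wc-c^2)-2H\hat\alpha c]$, which gives $2c=w-\hat\alpha/H^2$ on the dust.

In terms of the quaternion fields $\mathcal V=w+\mathbf v$ and $\Psi=\nabla\mathcal G[\rho\mathcal V]=-\nabla\cdot\mathbf K+\mathbf X$, the Lagrangian is
$$\begin{aligned}\mathcal L&=T[\mathcal V]+\int\rho\hat\alpha\big(K_0-Hw+\tfrac12\hat\alpha\big)d^3x-D\boldsymbol{\mathcal A}\cdot\mathbf V,\\T[\mathcal V]&=\int\Big[\frac12\rho H^3|\mathcal V|^2-\frac3{8\pi}H^2|\Psi|^2\Big]d^3x .\end{aligned}\tag{A4}$$

## Appendix B: The black hole limit

The operator $\nabla$ acts by left multiplication and is symmetric in the product ${\rm Re}\int\bar fg\,d^3x$. It satisfies $\nabla\Psi=4\pi\rho\mathcal V$. For constant $\mathcal V_0$ we have $3H^2\Psi=\nabla(H^3-1)\,\mathcal V_0$. It follows that $T-\frac12\int\rho|\mathcal V|^2$ is unchanged by $\mathcal V\to\mathcal V+\mathcal V_0$, which expresses Galilean invariance.

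*Frozen modes.* Let $\mathbf y$ be the position relative to the center of a shell of mass $m$ and radius $\epsilon$. At leading order in $\epsilon$, $H=m/\max(y,\epsilon)$. Any $\mathcal V$ on the shell is a sum of harmonics $P_j$ and $\mathbf yP_{j-1}$, where $P_j$ is a homogeneous polynomial of degree $j$ with $\nabla P_j=0$. Their fields are as follows.

- For $P_j$, $\Psi$ vanishes inside, and $|\Psi|=(m/\epsilon^2)|\mathcal V|(\epsilon/y)^{j+2}$ outside.
- For $\mathbf yP_{j-1}$, $\Psi$ vanishes outside, and $|\Psi|=(m/\epsilon^2)|\mathcal V|(y/\epsilon)^{j-1}$ inside.

These modes diagonalize $T$. With $\langle\cdot\rangle$ the average over the shell,
$$T=\frac{m^4}{2\epsilon^3}\langle|\mathcal V|^2\rangle\times\begin{cases}1-3/(2j+3),&\mathcal V=P_j,\ \ j\ge0,\\1-3/(2j+1),&\mathcal V=\mathbf yP_{j-1},\ \ j\ge1.\end{cases}\tag{B1}$$
The kernel is exactly $\mathcal V=\mathcal V_a+\mathbf y\xi_a$. Every other mode has inertia at least $2m^4/5\epsilon^3$.

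For spherically symmetric $H$, these other modes are orthogonal to the kernel. The gradient of the companion's potential and the companion's field $\Psi$ produce couplings of order $\epsilon^{-1}$. The other modes therefore have amplitude $O(\epsilon^2)$ and contribute $O(\epsilon)$ to $\mathcal L$. From here on, $\mathcal V=\mathcal V_1-\mathcal V_2=w+\mathbf V$, as in the main text.

*Translations.* The integral of $H^2\nabla U_1\times\nabla U_2$ vanishes by axial symmetry. Galilean invariance then gives
$$T=\frac12\sum_am_a|\mathcal V_a|^2+\frac3{8\pi}|\mathcal V|^2\int H^2\nabla U_1\cdot\nabla U_2\,d^3x .$$
We expand $H^2$ and use $\int U_1^p\nabla U_1\cdot\nabla U_2\to4\pi m_2u_1^{p+1}/(p+1)$. The term with $U_1U_2$ is proportional to the Laplacian in $\mathbf R$ of $\int U_1^2U_2^2=\pi^3m_1^2m_2^2/R$, and vanishes. The integral is thus $4\pi\mu u[1+u+(u_1^2+u_2^2)/3]$. In the center-of-mass frame, this gives the first term of Eq. (4).

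*Dilation and rotation.* The mode $\mathbf y\xi_1$ has $\Psi=\psi\xi_1$, with $\psi=-m_1/\epsilon$ inside the shell and $\psi=0$ outside. On and inside the shell, $H\simeq m_1/\epsilon+h_1$. Therefore
$$T=\frac12m_1\epsilon^2H^2\Big(H-\frac{m_1}\epsilon\Big)|\xi_1|^2\to\frac12m_1^3h_1|\xi_1|^2,\qquad\int H^2\psi\,d^3x\to-\frac{4\pi}3m_1^3 .\tag{B2}$$
We evaluate the cross term with the translations in the frame $\mathcal V_1=0$. There the companion produces the field $\Psi=-\nabla U_2\,\mathcal V=-\Gamma_1$ at shell 1. By Eq. (B2), the cross term is $-m_1^3\,{\rm Re}(\bar\xi_1\Gamma_1)$. Shell 2 is treated in the same way, and $\xi_1$ and $\xi_2$ do not couple.

The limits (B2) do not depend on the shape of the body. For any small body with potential $U$, one has $\psi=(\nabla U)\mathbf y-U$. Hence $3U^2\psi=\nabla(U^3\mathbf y)$ and $2U\psi=\nabla(U^2\mathbf y)+U^2$. The first identity cancels the $h_1$-independent part of $T$ and gives $\int U^2\psi=-4\pi m_1^3/3$. The second reduces the part linear in $h_1$ to $-(3/8\pi)h_1|\xi_1|^2\int U^2\psi$, as in Eq. (B2).

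*Terms containing $\hat\alpha$.* By the symmetry of $\mathcal G$, the self-interactions cancel in $\int\rho\hat\alpha(K_0-Hw)$. What remains tends to $-\mu\alpha(1+u)w$. Also $\int\rho\hat\alpha^2=\mu\alpha^2$, and the equation for the mean of the $w_a$ gives $\sum m_aw_a=0$. This completes the derivation of Eq. (4).

*Magnetic dipole.* By Eq. (A3), $\boldsymbol{\mathcal B}$ equals $-3\nabla\times\mathbf K-3(H^2-1)\mathbf X$ plus a gradient, and its divergence is $4\pi\rho\hat\alpha$. The second term acts as a magnetization and decays as $|\mathbf x|^{-4}$. The dipole moment of $\boldsymbol{\mathcal B}$ is therefore
$$\mu\alpha\mathbf R-\frac32\mu\mathbf R\times\mathbf V-\frac3{4\pi}\,{\rm Im}\int(H^2-1)\Psi\,d^3x .\tag{B3}$$

Up to constants, $\int U_1U_2=-2\pi m_1m_2R$ and $\int U_1^2U_2=-4\pi m_1^2m_2\ln R$. Differentiating these gives $\int(H^2-1)\nabla U_1=4\pi m_1m_2(1+u)\mathbf n$, and the opposite for $U_2$. Adding Eq. (B2) with $\xi_a=\Gamma_a/h_a$, we find
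$$\frac3{4\pi}\int(H^2-1)\Psi\,d^3x=3m_1m_2(1+u)\,\mathbf n\mathcal V-\sum_am_a^3\xi_a=\mu(\gamma-1)\mathbf R\mathcal V .$$
Since $\gamma w=\alpha(1+u)$, Eq. (B3) equals $\mu w\mathbf R-\frac12\mu\mathbf R\times\mathbf V-\mathbf J$.

At infinity the dipolar part of the shift is $\boldsymbol\beta=-2\mathbf J\times\mathbf x/|\mathbf x|^3$, so the dipole of $\mathbf B$ is larger by $2\mathbf J$. Substituting $\mu\mathbf R\times\mathbf V=(\mathbf J-D\mathbf n)/\gamma$ gives Eq. (12).

## Appendix C: Radiated energy at 1PN order

We set $M=1$. Through 1PN order the Lagrangian is at most bilinear in the charges. By duality invariance it can contain only $|Z_a|^2$, ${\rm Re}\,Z_1\bar Z_2$ and $D$. Since $D$ is odd under time reversal, it multiplies odd powers of the velocities, and only the monopole term occurs at this order. The other coefficients are fixed by the electric case [5]:
$$\begin{aligned}\frac{\mathcal L}\mu&=\frac{V^2}2+ku-d\,\boldsymbol{\mathcal A}\cdot\mathbf V+\mathcal L_1,\\\mathcal L_1&=\frac{1-3\nu}8V^4+\frac u2\big[(3+\nu k)V^2+\nu k\dot R^2\big]-\frac W2u^2 .\end{aligned}\tag{C1}$$
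For $W=2k=\alpha^2$, this agrees with the expansion of Eq. (8) at order $\lambda^2$.

The acceleration is
$$\begin{aligned}\mathbf a={}&-u^2\Big[k+\big(\tfrac{3-k}2+3\nu k\big)V^2-\tfrac32\nu k\dot R^2-(W+3k+2\nu k^2)u\Big]\mathbf n\\&+(3+k-2\nu k)u^2\dot R\,\mathbf V+d\,u^2\,\mathbf n\times\mathbf V .\end{aligned}\tag{C2}$$
The center-of-mass condition is $\sum_a[m_a(1+v_a^2/2)+C/2R]\,\mathbf x_a=0$. It shifts both Newtonian positions by $\nu\delta(V^2-ku)\mathbf R/2$.

*Dipole moment.* The 1PN metric acts on the Maxwell field as a medium with permittivity and permeability $1+2U$, where $U=U_1+U_2$. Thus $\mathbf E+i\mathbf B$ obeys the flat-space equations with complex charges and polarization $\mathbf P=U(\mathbf E+i\mathbf B)/2\pi$. The integral of $U_1U_2$ given above yields $\int\mathbf P\,d^3x=-\mu z_-\mathbf n$.

The total electric and magnetic dipoles are the real and imaginary parts of
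$$\mathbf p=\sum_aZ_a\Big(\mathbf x_a+\frac i2\mathbf x_a\times\mathbf v_a+\frac1{10}\frac d{dt}\big[2x_a^2\mathbf v_a-(\mathbf x_a\cdot\mathbf v_a)\mathbf x_a\big]\Big)+\int\mathbf P\,d^3x ,$$
where the time derivative is the standard retardation correction. To the required order, $\mathbf R\times\mathbf V=\mathbf J/\mu-d\,\mathbf n$. Dropping a constant, we obtain
$$\frac{\mathbf p}\mu=z_-\mathbf R-\Big(z_-+\frac i2d\,z_Q\Big)\mathbf n+\frac{\delta z_T}2(V^2-ku)\mathbf R+\frac{z_O}{10}\mathbf T,\qquad\mathbf T=3R\dot R\,\mathbf V-(V^2+ku)\mathbf R .\tag{C3}$$
For extremal BHs with small $\alpha$, this reduces to $i\alpha(R-3/2)\mathbf n$. It agrees with the $\mathbf n$ term of the independently derived Eq. (12) at large $R$.

*Energy.* The total power is
$$P=\frac23|\ddot{\mathbf p}|^2+\frac8{15}(1+\Lambda)\mu^2k^2u^4(12V^2-11\dot R^2).\tag{C4}$$
In the correction terms we may use the Newtonian orbit, on which $u=k(1+e\cos\chi)/\ell^2$ and $dt=d\chi/(\ell u^2)$. In the cross terms of $|\ddot{\mathbf p}|^2$ we integrate by parts twice and use
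$$\ddot{\mathbf a}=-ku^4\big[(2ku-3V^2+15\dot R^2)\mathbf n-6\dot R\,\mathbf V\big].$$
The recurrence (14) then gives
$$\int u^{j+2}dt=\frac{k^jA_j}{\ell^{2j+1}},\qquad\int u^4V^2dt=\frac{k^4(4A_4-A_3)}{3\ell^7},\qquad\int u^4\dot R^2dt=\frac{k^4(A_4-A_3)}{3\ell^7},$$
$$\int\ddot{\mathbf a}\cdot\mathbf n\,dt=\frac{k^5A_4}{\ell^7},\qquad\int\ddot{\mathbf a}\cdot\mathbf R\,(V^2-ku)\,dt=\frac{7k^6(A_4-A_3)}{3\ell^7},\qquad\int\ddot{\mathbf a}\cdot\mathbf T\,dt=\frac{2k^6(e^2-1)A_2}{\ell^7}.$$

Only the leading part $k^2\int u^4dt$ of $\int a^2dt$ needs the 1PN orbit. We write it as an integral over the energy shell in the radial phase space at fixed $\ell$. The Hamiltonian perturbation is $-\mathcal L_1$, so the correction is $k^2\partial_{\mathcal E}\int u^4\mathcal L_1dt$. Using $\partial A_j/\partial e^2=j(A_j-A_{j-1})/2e^2$, it equals
$$\frac{k^4}{\ell^7}\Big[(1-3\nu)k^2A_4+\tfrac38(20k+k^2+5\nu k^2)A_3+\Big(6k-2W+\tfrac{1+\nu}2k^2\Big)\frac{A_4-A_3}{e^2}\Big].$$
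Adding the correction terms from Eq. (C2) gives $\int a^2dt=k^4(A_2/\ell^5+\Sigma/\ell^7)$.

Finally, ${\rm Im}(z_-\bar z_Q)=d$, so ${\rm Re}[\bar z_-(z_-+id\,z_Q/2)]=|z_-|^2+d^2/2$. Substituting these results into the time integral of Eq. (C4) yields Eqs. (15) and (16).

## References

[1] B. P. Abbott *et al.*, Phys. Rev. Lett. **116**, 061102 (2016).

[2] J. Maldacena, JHEP **04**, 079 (2021); K. Kritos and J. Silk, Phys. Rev. D **105**, 063011 (2022).

[3] L. Liu *et al.*, Phys. Rev. D **102**, 103520 (2020); Eur. Phys. J. C **81**, 1048 (2021).

[4] Z.-C. Chen, S. P. Kim and L. Liu, arXiv:2210.15564.

[5] F.-L. Julié, JCAP **01**, 026 (2018); M. Khalil, N. Sennett, J. Steinhoff, J. Vines and A. Buonanno, arXiv:1809.03109.

[6] A. Placidi *et al.*, Phys. Rev. D **112**, 124060 (2025); A. Placidi, E. Grilli, M. Pegorin and M. Orselli, arXiv:2609.02825.

[7] G. W. Gibbons and P. J. Ruback, Phys. Rev. Lett. **57**, 1492 (1986).

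[8] R. C. Ferrell and D. M. Eardley, Phys. Rev. Lett. **59**, 1617 (1987).

[9] J. Camps, S. Hadar and N. S. Manton, arXiv:1704.08520.

[10] T. Andrade, W. R. Kelly and D. Marolf, Class. Quant. Grav. **32**, 195017 (2015).

[11] S. D. Majumdar, Phys. Rev. **72**, 390 (1947); A. Papapetrou, Proc. Roy. Irish Acad. A **51**, 191 (1947).

[12] P. Nayak *et al.*, arXiv:1802.09547; L. V. Iliesiu and G. J. Turiaci, JHEP **05**, 145 (2021).

[13] A. Maloney, M. Spradlin and A. Strominger, arXiv:hep-th/9911001.

[14] F. Denef, JHEP **10**, 023 (2002).

[15] K. S. Thorne, Rev. Mod. Phys. **52**, 299 (1980).

[16] L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, §73.

[17] C. Kehle and R. Unger, arXiv:2402.10190.

[18] P. A. M. Dirac, Phys. Rev. **74**, 817 (1948).
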